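\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CA}{\mathsf{CA}}
\newcommand{\uCA}{\widetilde{\mathsf{CA}}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\val}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the asymptotic enumeration of circular-arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give asymptotic formulae, with explicit constants, for the numbers of labelled and of unlabelled circular-arc graphs.
To do so, we represent these graphs by griddings of the circle, find the exact generating function of the gridded graphs, and prove that a typical graph has just two griddings.
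The generating function is obtained by a reduction to the Touchard--Riordan formula for crossings in chord diagrams.
We also find the limiting distribution of the automorphism group, and show that neither counting sequence is P-recursive.
\end{abstract}

\section{Introduction}

A graph is a \emph{circular-arc graph} if its vertices can be represented by arcs of a circle in such a way that two vertices are adjacent exactly when their arcs meet.
If some point of the circle is left uncovered, then the graph is an \emph{interval graph}.
We write $\CA_n$ for the set of circular-arc graphs with vertex set $\{1,\ldots,n\}$, and $\uCA_n$ for the set of their isomorphism classes.
The closed neighbourhood of a vertex $v$ is denoted by $N[v]$.
A vertex is \emph{universal} if it is adjacent to all the others, and distinct vertices $u$ and $v$ are \emph{twins} if $N[u]=N[v]$.

Circular-arc graphs have been studied intensively since the work of Tucker~\cite{Tucker} in the 1970s, mostly from a structural or algorithmic point of view.
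See the survey of Lin and Szwarcfiter~\cite{LS}.
Of particular relevance here are the \emph{normalised models} of Hsu~\cite{Hsu}.
Krawczyk~\cite{Krawczyk}, correcting Hsu's account, describes all the normalised models of a given graph.

Much less is known about enumeration, and the existing work mainly concerns interval graphs.
Hanlon~\cite{Hanlon} obtained equations for their generating function in 1982.
Bounds on their number were proved by Gavoille and Paul~\cite{GP}, by Yang and Pippenger~\cite{YP}, and by Acan, Chakraborty, Jo and Satti~\cite{ACJS}.
Bukh and Jeffs~\cite{BJ} then determined this number up to a polynomial factor, using the enumeration of interval orders that comes from work of Zagier~\cite{Zagier} and of Brightwell and Keller~\cite{BK}.
Their theorem, and the fact that $2n$ endpoints have $(2n-1)!$ cyclic orders, give
\[
n^{-O(1)}\,(6/\pi^2)^n\,n!^2 \;\le\; |\CA_n| \;\le\; 4^n\,n!^2 .
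\]
We know of no published improvement to either exponential factor.

Our aim is to count circular-arc graphs to within a factor of $1+o(1)$.
Throughout, let
\begin{equation}\label{eqConstants}
\rho=\log(1+\sqrt2), \qquad
\theta=\frac{\rho}{\sqrt2}, \qquad
C=\frac{e^{-\theta}}{\sqrt{8\pi(1-\theta)}}\approx0.17425 .
\end{equation}
Our main result (Theorem~\ref{thmMain}) is that
\[
|\CA_n| \;\sim\; C\,n^{-3/2}\rho^{-2n}\,n!^2
\qquad\text{and}\qquad
|\uCA_n| \;\sim\; C e^{\rho^2/2}\,n^{-3/2}\rho^{-2n}\,n! .
\]
It rests on an exact enumeration of normalised models (Theorem~\ref{thmGF}), which also appears to be new.

We follow the approach that Alshammari and Bevan~\cite{AB} developed for monotone grid classes of permutations.
They count permutations together with a choice of dividers, called a gridding.
They then isolate \emph{constrained} gridded permutations, for which all the other griddings can be listed, prove that almost all gridded permutations are constrained, and correct for the overcounting.
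We borrow their terminology, with the following meaning.

Place $m\ge2$ \emph{dividers} on a circle, cutting it into $m$ \emph{cells}.
For distinct dividers $x$ and $y$, the \emph{arc} $(x,y)$ is the set of cells passed when travelling clockwise from $x$ to $y$.
It \emph{starts} at $x$ and \emph{ends} at~$y$.
A \emph{gridding} of a graph assigns such an arc to each vertex, so that two vertices are adjacent exactly when their arcs share a cell, and so that
\begin{itemize}
\item[(G1)] at every divider, some arc starts and some arc ends, and
\item[(G2)] if one arc ends at the divider where another starts, then the two arcs are disjoint.
\end{itemize}
Several vertices may receive the same arc.
Griddings that differ by a rotation are identified, but a gridding is not identified with its mirror image.
See Figure~\ref{figGridding} for an example.
A \emph{gridded graph} is a graph with a chosen gridding.
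We write $\CA_n^\#$ for the set of gridded graphs on $\{1,\ldots,n\}$, and $M_n$ for the number of unlabelled gridded graphs with $n$ vertices.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
  \draw[gray] (0,0) circle (1);
  \foreach \a/\k in {90/1,0/2,270/3,180/4}
    {\draw[gray,dashed] (\a:0.85)--(\a:1.85); \node at (\a:0.62) {\footnotesize\k};}
  \draw[thick] (86:1.2) arc (86:-86:1.2);
  \draw[thick] (266:1.2) arc (266:94:1.2);
  \draw[thick] (-4:1.42) arc (-4:-176:1.42);
  \draw[thick] (176:1.42) arc (176:4:1.42);
  \draw[thick] (86:1.64) arc (86:4:1.64);
  \begin{scope}[xshift=5cm,yshift=-1.1cm]
    \draw (0,1.4)--(0,0)--(1.4,0)--(1.4,1.4)--(0,1.4)--(0.7,2.3)--(1.4,1.4);
    \foreach \x/\y in {0/1.4,0/0,1.4/0,1.4/1.4,0.7/2.3} \fill (\x,\y) circle (2pt);
    \node[left] at (0,1.4) {$a$}; \node[left] at (0,0) {$b$};
    \node[right] at (1.4,0) {$c$}; \node[right] at (1.4,1.4) {$d$};
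    \node[above] at (0.7,2.3) {$e$};
  \end{scope}
\end{tikzpicture}
\caption{The gridding $a=(1,3)$, $b=(2,4)$, $c=(3,1)$, $d=(4,2)$, $e=(1,2)$, and its graph}\label{figGridding}
\end{figure}

The proof has four steps, which are distributed between the sections in this way:
\begin{enumerate}
\item In Section~\ref{sectGriddings}, we show that every circular-arc graph without a universal vertex has a gridding, and that the graph fixes the relative position of any two arcs up to reflection.
\item In Section~\ref{sectCounting}, we count the gridded graphs, first exactly (Theorem~\ref{thmGF}) and then asymptotically (Theorem~\ref{thmGriddedAsympt}).
\item In Section~\ref{sectTwo}, we define constrained gridded graphs, and prove that the underlying graph of one of these has exactly two griddings.
\item In Section~\ref{sectGeneric}, we prove that almost every gridded graph is constrained. The correction factor is therefore $\frac12$, and the main result and its consequences follow in Sections~\ref{sectMain} and~\ref{sectTwins}.
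\end{enumerate}

\section{Griddings}\label{sectGriddings}

Griddings are a reformulation of Hsu's normalised models, and the results of this section are in substance due to him~\cite{Hsu}.
We include proofs, since we use a different definition and allow twins.

\subsection{Normalised models}

A \emph{model} is a cyclic word containing one letter $L_v$ and one letter $R_v$ for each vertex $v$.
These two letters are \emph{partners}, and the arc $v$ runs clockwise from $L_v$ to $R_v$.
Every circular-arc graph has a model, since its arcs may be taken to have distinct endpoints.
An arc $v$ is \emph{short} if $L_v$ is immediately followed by $R_v$.
Two arcs \emph{cross} if their letters alternate.
Two arcs that do not cross are disjoint, or are nested, or together cover the circle.

Two consecutive letters can often be exchanged without altering the graph.
This is the counterpart of the ``dancing'' of points in~\cite{AB}.
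Here it may happen in linearly many places, so we remove it before we count.
A model is \emph{normalised} if
\begin{itemize}
\item[(N1)] whenever two consecutive letters belong to crossing arcs, the first is an $L$ and the second is an~$R$, and
\item[(N2)] no letter $R_v$ is immediately followed by its partner $L_v$.
\end{itemize}

\begin{prop}\label{propExists}
Every circular-arc graph with no universal vertex has a normalised model.
\end{prop}
\begin{proof}
Take a model with the fewest crossing pairs.
If $R_v$ were followed by $L_v$, then $v$ would be universal, so (N2) holds.
Suppose that two consecutive letters of crossing arcs read $LL$, $RR$ or $RL$, and exchange them.
The two arcs become nested in the first two cases, and cover the circle in the third.
No other pair is affected.
So the graph is unchanged and there are fewer crossings, a contradiction.
\end{proof}

The \emph{expansion} of a gridding is the model formed as follows.
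Replace each divider by the letters $R_v$ for the arcs ending there, from shortest to longest, followed by the letters $L_v$ for the arcs starting there, from longest to shortest.
Of two identical arcs, the one with the larger label is treated as the longer.
For example, the expansion of the gridding in Figure~\ref{figGridding} is
\[
R_cL_aL_e\;\;R_eR_dL_b\;\;R_aL_c\;\;R_bL_d .
\]

\begin{prop}\label{propExpansion}
Expansion preserves the underlying graph, and is a bijection from unlabelled gridded graphs to unlabelled normalised models.
\end{prop}
\begin{proof}
Any model splits into maximal \emph{blocks} of the form $R\cdots RL\cdots L$.
Call the spaces between the blocks its cells.
If two arcs meet, then their intersection contains a stretch from an $L$ to an $R$, and so contains a cell.
Hence expansion preserves the graph.
In an expansion, consecutive letters in a block belong to distinct arcs, which are nested or, by (G2), disjoint.
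So every expansion is normalised.

Conversely, take a normalised model.
Suppose that some block contains both letters of an arc, and choose such an arc $v$ with its letters as close as possible.
By (N2), some letter lies between them.
By minimality, the letter following $R_v$ belongs to an arc that crosses $v$, contrary to (N1).
So all the letters in a block have their partners outside it.

By (N1), consecutive letters in a block belong to arcs that do not cross.
Hence, as we move clockwise through a block, the partners move anticlockwise through the rest of the word.
In particular, if a block contains $R_u$ and $L_v$, then the cyclic order is $R_uL_vR_vL_u$, and $u$ and $v$ are disjoint.
So shrinking each block to a divider gives a gridding.
The order of the partners also shows that, up to the naming of identical arcs, the model is the expansion of this gridding.
Finally, a gridding is recovered from its expansion by shrinking the blocks.
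\end{proof}

We apply terms defined for models to gridded graphs by way of their expansions.
Note that two arcs of a gridding cross exactly when they use four distinct dividers, which alternate.

\subsection{The relative position of two arcs}

\begin{prop}\label{propPairs}
Let $u$ and $v$ be distinct vertices of a labelled gridded graph.
In the expansion, either $u$ and $v$ are disjoint, or $u$ lies inside $v$, or $v$ lies inside $u$, or they cover the circle, or they cross.
Which of these holds depends only on the underlying labelled graph.
\end{prop}
\begin{proof}
By (G1) and (G2), a cell that is outside an arc but next to it belongs to some arc disjoint from it.
We use this fact twice.

Firstly, as sets of cells, $u\subseteq v$ if and only if $N[u]\subseteq N[v]$.
One direction is clear.
For the other, suppose that $u\not\subseteq v$.
If the arcs are disjoint, then $u\in N[u]\setminus N[v]$.
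Otherwise $u$ contains a cell outside $v$ and next to it, so some arc meets $u$ but not $v$.

Secondly, $u\cup v$ contains every cell if and only if each arc disjoint from one of $u$ and $v$ is contained in the other.
Again, one direction is clear.
If some cell is missed, then some missed cell is next to one of the two arcs, say $v$.
This cell belongs to an arc that is disjoint from $v$ and not contained in~$u$.

So the graph determines whether $u$ and $v$ are disjoint, whether one contains the other, and whether they contain all the cells.
In the expansion, identical arcs are nested according to their labels.
If $u$ and $v$ meet and contain all the cells, then by (G2) neither ends where the other starts, so they cover the circle in the expansion.
The converse is clear, and in the remaining case the arcs cross.
\end{proof}

\section{Counting gridded graphs}\label{sectCounting}

Let $Z_m(\alpha)$ be the polynomial that counts, by size, the sets of distinct arcs on dividers $1,\ldots,m$ that satisfy (G1) and (G2).
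It is divisible by $\alpha^m$, and $Z_1=0$.
In this section we use the formal power series
\[
q=e^z,\qquad \alpha=q-1,\qquad t=\frac{q-1}{q+1},\qquad Z(z)=\sum_{m\ge1}\frac{Z_m(\alpha)}{m}.
\]
An unlabelled gridded graph is \emph{symmetric} if it is preserved by a non-trivial rotation or by a reflection.
Let $M_n^*$ be the number of unlabelled gridded graphs with $n$ vertices and no repeated arc.

\begin{prop}\label{propSubst}
For some constant $c$, there are $O(c^nn^{n/2})$ symmetric gridded graphs with $n$ vertices.
Moreover, $|\CA^\#_n|=n!\,[z^n]Z(z)$, and
\[
M_n=[x^n]Z\big({-\log(1-x)}\big)+O(c^nn^{n/2}),\qquad
M^*_n=[x^n]Z\big(\log(1+x)\big)+O(c^nn^{n/2}).
\]
\end{prop}
\begin{proof}
In the expansion of a symmetric gridded graph, the matching of the $2n$ positions is preserved by one of fewer than $4n$ non-trivial dihedral symmetries $\sigma$.
An arc fixed by $\sigma$ joins a position to its image, or joins the two fixed positions.
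So the fixed arcs are determined by the set of positions they occupy.
The other arcs form at most $n/2$ orbits, each determined by the partner of the first position not yet used.
Allowing for orientations, there are at most $4n\cdot4^n\cdot(2n)^{n/2}\cdot2^n$ possibilities.

A labelled gridding assigns a non-empty set of labels to each of its distinct arcs, and its $m$ rotations are distinct.
This gives the formula for $|\CA_n^\#|$.
The two substitutions give $\alpha=x/(1-x)$ and $\alpha=x$.
So they count the corresponding unlabelled gridded graphs, each with weight the reciprocal of its number of rotational symmetries.
\end{proof}

\subsection{Matrix products and spacers}

We first express (G1) and (G2) by means of $2\times2$ matrices.
Let
\[
P=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&1\\0&1\end{pmatrix},\qquad
\mu(B)=\tfrac12\,(B_{11}+B_{22}-B_{12}).
\]
Then $P^2=P$, $Q^2=Q$ and $QP=0$, while $\mu(I)=1$, $\mu(P)=\mu(Q)=0$ and $\mu(PQ)=-1$.

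Given a set $A$ of arcs and distinct dividers $x$ and $y$, let $B_{xy}=P^aQ^b$, where $a$ is the indicator of $(x,y)\in A$ and $b$ is the indicator of $(y,x)\in A$.
Arcs $(x,y)$ and $(y',x)$ are disjoint exactly when $y$ comes no later than $y'$ in clockwise order from $x$.
So (G1) and (G2) hold at $x$ exactly when the word $B_{x,x+1}\cdots B_{x,x+m-1}$, with subscripts modulo $m$, has the form $P^iQ^j$ with $i,j\ge1$.
This gives the following.

\begin{obs}\label{obsLocal}
The value of $\mu(B_{x,x+1}\cdots B_{x,x+m-1})$ is $-1$ if {\upshape(G1)} and {\upshape(G2)} hold at $x$, is $1$ if no arc starts or ends at $x$, and is $0$ otherwise.
\end{obs}

To make these products summable, we insert some auxiliary points, called \emph{spacers}, between the dividers.
No arc uses a spacer, but a spacer contributes a fixed matrix to the product for each divider.
Let
\[
H=\begin{pmatrix}1&-t\\0&1\end{pmatrix}
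\qquad\text{and}\qquad
S=q^{-1/8}H .
\]
Consider a word $w=w_1\cdots w_m$ in the letters $\dd$ (divider) and $\sss$ (spacer), written clockwise around the circle.
Define
\[
\val{w}\;=\;\sum_A\alpha^{|A|}\prod_{x\,:\,w_x=\dd}\mu\big(B_{x,x+1}\cdots B_{x,x+m-1}\big),
\]
where $A$ ranges over all sets of arcs between the dividers, and $B_{xy}=S$ if $y$ is a spacer.
A word with no dividers, including the empty word, has value $1$.
We extend $\val{\cdot}$ linearly to polynomials in the non-commuting variables $\dd$ and $\sss$.

The next proposition shows that we may put a spacer on each side of every divider without changing the series we want.

\begin{prop}\label{propSpacers}
The map $\val{\cdot}$ extends continuously to formal power series in $\dd-1$ and $\sss-1$, with values in $\QQ[[z]]$, and
\[
Z(z)\;=\;-\val{\log\dd}\;=\;-\val{\log(\sss\dd\sss)} .
\]
\end{prop}
\begin{proof}
Write each factor $S$ as $I+(S-I)$, and expand.
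A term of $\val w$ is then specified by the set $A$ and by the set $A'$ of divider--spacer pairs for which $S-I$ is chosen.
This term is divisible by $z^{|A|+|A'|}$.
Call a position \emph{active} if it occurs in a pair of $A\cup A'$.
An inactive position contributes only identity matrices and, if it is a divider, the factor $\mu(I)=1$.
So the value of the subword on a set $T$ of positions is the sum of those terms whose active positions all lie in $T$.
By inclusion--exclusion,
\[
\big\langle(w_1-1)\cdots(w_m-1)\big\rangle
\]
is the sum of the terms in which all $m$ positions are active.
It is therefore divisible by $z^{\lceil m/2\rceil}$, which gives the extension to power series.

In particular, $\val{(\dd-1)^m}=(-1)^mZ_m(\alpha)$ by Observation~\ref{obsLocal}, and hence $\val{\log\dd}=-Z(z)$.
Also $\val{(\sss-1)^m}=0$ for $m\ge1$, and hence $\val{\log\sss}=0$.

The value of a word is unchanged by rotation, so $\val{\cdot}$ vanishes on commutators.
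By the Baker--Campbell--Hausdorff formula, each homogeneous part of $\log(\sss\dd\sss)-\log\dd-2\log\sss$, as a series in $\dd-1$ and $\sss-1$, is a linear combination of commutators.
The result follows.
\end{proof}

\subsection{The generating function}

Let $T_p(y)$ count the perfect matchings of $2p$ points on a circle, with $y$ marking crossing pairs of chords.
We need the following classical formula.

\begin{prop}[Touchard~\cite{Touchard}; Riordan~\cite{Riordan}]\label{propTR}
For each $p\ge0$,
\[
(1-y)^p\,T_p(y)\;=\;\sum_{k=-p}^p(-1)^k\binom{2p}{p+k}\,y^{k(k+1)/2}.
\]
\end{prop}

The spacers were chosen so as to turn sets of arcs into matchings.
The calculation is of the kind used for vertex models in statistical mechanics; see~\cite{Baxter}.

\begin{prop}\label{propMatchings}
For each $m\ge0$,
\[
\big\langle(\sss\dd\sss)^m\big\rangle\;=\;\Big(\frac q{q+1}\Big)^{m}\sum_{i+j+2p=m}\binom{m}{i,\,j,\,2p}\,q^{-(i-j)^2/4-p}\,(q^2-1)^p\,T_p(q^2).
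\]
\end{prop}
\begin{proof}
Number the dividers $1,\ldots,m$, ignoring the spacers.
The product for each divider contains $2m$ copies of $S$, so
\[
\big\langle(\sss\dd\sss)^m\big\rangle\;=\;q^{-m^2/4}\sum_A\alpha^{|A|}\prod_{x=1}^m\mu'\big((HB_{x,x+1}H)\cdots(HB_{x,x+m-1}H)\big),
\]
where, for upper triangular $B$,
\begin{equation}\label{eqBoundary}
\mu'(B)\;=\;\mu(HBH)\;=\;\frac q{q+1}\,(B_{11}+B_{22})-\frac12\,B_{12}.
\end{equation}

Expand each matrix product as a sum over indices, which we call \emph{states}.
Thus each divider begins in state $1$ or $2$, \emph{meets} the other dividers in clockwise order, and has a state after each meeting.
The arcs between $x$ and $y$ affect only $B_{xy}$ and $B_{yx}$.
Summing $B_{xy}\otimes B_{yx}$ over the four choices for these arcs, with their weights, gives
\[
R\;=\;I\otimes I+\alpha\,(P\otimes Q+Q\otimes P)+\alpha^2\,PQ\otimes PQ
\;=\;\begin{pmatrix}1&\alpha&\alpha&2\alpha+4\alpha^2\\0&q&0&\alpha\\0&0&q&\alpha\\0&0&0&1\end{pmatrix},
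\]
with rows and columns in the order $11,12,21,22$.
Since $\alpha=t(q+1)$, direct multiplication gives
\begin{equation}\label{eqFiveVertex}
(H\otimes H)\,R\,(H\otimes H)\;=\;\begin{pmatrix}1&0&0&4tq^2\\0&q&0&0\\0&0&q&0\\0&0&0&1\end{pmatrix}.
\end{equation}
So, once we have summed over $A$, each pair of dividers contributes the entry of~\eqref{eqFiveVertex} whose row gives their states before they meet, and whose column gives their states afterwards.

In a non-zero term, therefore, a divider changes state at most once, from $1$ to $2$, and the divider it is meeting changes with it.
Such a term is specified by $i$ dividers that are always in state~$1$, by $j$ that are always in state~$2$, and by a perfect matching of the other $2p$.
By~\eqref{eqBoundary} and~\eqref{eqFiveVertex}, each unmatched divider contributes $q/(q+1)$, and each chord of the matching contributes
\[
\big({-\tfrac12}\big)^2\cdot4tq^2\;=\;(q^2-1)\Big(\frac q{q+1}\Big)^2 .
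\]

There is also a factor $q$ for each pair of dividers that meet in different states.
Among the unmatched dividers there are $ij$ such pairs.
If $xx'$ is a chord, then $x$ is in state $1$ when it meets a third divider $y$ exactly when $y$ lies clockwise between $x$ and $x'$.
So $x$ and $x'$ meet $y$ in opposite states, and a chord and an unmatched divider give one pair.
Two chords in the cyclic order $x,x',y,y'$ give the two pairs $xy'$ and $x'y$.
Two chords in the cyclic order $x,y,x',y'$ give all four pairs.
Hence, if the matching has $\chi$ crossings, the number of pairs is
\[
ij+p(i+j)+p(p-1)+2\chi\;=\;\tfrac14m^2-\tfrac14(i-j)^2-p+2\chi .
\]
Summing over the matchings completes the proof.
\end{proof}

Quadratic exponents can be removed with a Gaussian integral, as Flajolet and Noy~\cite{FN} do for $T_p$.
Let $U$ and $V$ be independent centred normal variables of variance $z/2$.
We use their moments formally.
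That is, $\EE$ is the continuous $\QQ[[z]]$-linear map from $\QQ[[z,U,V]]$ to $\QQ[[z]]$ that sends each monomial $U^aV^b$ to its expectation.

\begin{thm}\label{thmGF}
The exponential generating function of labelled gridded graphs is
\[
Z(z)\;=\;\log\frac{1+e^{-z}}2\;-\;e^{-z/4}\;\EE\Big[\cosh U\,\log\big(\cos V-e^{-z/2}\sinh U\big)\Big].
\]
\end{thm}
\begin{proof}
We have $\EE[e^{aU}]=q^{a^2/4}$ and $\EE[\cos aV]=q^{-a^2/4}$.
So, by the binomial theorem and Proposition~\ref{propTR},
\begin{align*}
\EE\big[(2\cos V)^l\big]&\;=\;\sum_{i+j=l}\binom li\,q^{-(i-j)^2/4},\\
\EE\big[e^U(2\sinh U)^{2p}\big]&\;=\;\sum_{k=-p}^p(-1)^{p-k}\binom{2p}{p+k}\,q^{k^2+k+1/4}\;=\;q^{1/4}(q^2-1)^p\,T_p(q^2).
\end{align*}
By symmetry, $e^U$ may be replaced by $\cosh U$ in the second line, and $\EE[\cosh U\sinh^lU]=0$ for odd~$l$.
Hence Proposition~\ref{propMatchings} says that
\[
\big\langle(\sss\dd\sss)^m\big\rangle\;=\;q^{-1/4}\,\EE\big[\cosh U\cdot\Phi^m\big],
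\qquad\text{where}\quad
\Phi=\frac{2q}{q+1}\big(\cos V-q^{-1/2}\sinh U\big).
\]
Since $\Phi$ has constant term $1$, linearity and continuity allow us to replace the $m$th power on both sides by the logarithm.
The result follows from Proposition~\ref{propSpacers} and the fact that $\EE[\cosh U]=q^{1/4}$.
\end{proof}

\subsubsection*{Worked example}

Expanding the logarithm in Theorem~\ref{thmGF} gives
\begin{align*}
Z(z)&\;=\;\log\frac{1+e^{-z}}2-\EE[\log\cos V]+\sum_{p\ge1}\frac{T_p(e^{2z})}{2p}\Big(\frac{\sinh z}2\Big)^{p}\,\EE\big[\sec^{2p}V\big]\\
&\;=\;\frac{z^2}{2!}+5\,\frac{z^3}{3!}+67\,\frac{z^4}{4!}+1553\,\frac{z^5}{5!}+\cdots.
\end{align*}
For comparison, the graphs on four vertices with no universal vertex are $4K_1$, $K_2+2K_1$, $2K_2$, $K_3+K_1$, $P_3+K_1$, $P_4$ and $C_4$.
They give rise to $6$, $12$, $3$, $4$, $24$, $12$ and $6$ labelled gridded graphs respectively, a total of $67$.

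\subsection{The asymptotics of gridded graphs}

The series $Z(z)$ diverges, so we separate the factorials from its coefficients.
The vector $(U,V)$ has uniform direction, and $(U^2+V^2)/z$ is an independent exponential variable of mean~$1$.
So Theorem~\ref{thmGF} can be written as
\begin{equation}\label{eqPolar}
Z(z)\;=\;\log\frac{1+e^{-z}}2+\sum_{k\ge1}k!\,z^k\,G_k(z),
\end{equation}
where $G_k$ is the entire function defined by
\begin{align*}
G_k(z)&\;=\;-\frac{e^{-z/4}}\pi\int_{-\pi/2}^{\pi/2}[r^{2k}]\Big(\cosh(r\cos\phi)\,\log D(r,\phi,z)\Big)\,d\phi,\\
D(r,\phi,z)&\;=\;\cos(r\sin\phi)-e^{-z/2}\sinh(r\cos\phi).
\end{align*}
Recall the constants in~\eqref{eqConstants}, and note that $\sinh\rho=1$, $\cosh\rho=\sqrt2$ and $\rho<1$.

\begin{prop}\label{propGk}
There are constants $\delta,c>0$ such that $|G_k(z)|\le c\,k^{-3/2}\rho^{-2k}e^{ck|z|}$ for all $k\ge1$ and all complex $z$ with $|z|\le\delta$.
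Moreover, if $kz_k\to w$, then
\[
k^{3/2}\rho^{2k}\,G_k(z_k)\;\longrightarrow\;\frac{e^{-\theta w/\rho^2}}{\sqrt{2\pi(1-\theta)}} .
\]
\end{prop}
\begin{proof}
If $r$ is complex with $|r|\le\rho$, and $0<|\phi|\le\pi/2$, then
\[
|\sinh(r\cos\phi)|\le\sinh(\rho\cos\phi)\le\cos\phi\le1-\tfrac12\sin^2\phi<\cos(\rho\sin\phi)\le|\cos(r\sin\phi)| .
\]
So $D(r,\phi,0)\ne0$.
The only zero of $D(r,0,0)=1-\sinh r$ with $|r|\le1$ is a simple one at $r=\rho$.

Hence there is a small $\phi_0>0$ such that, for $|\phi|\le\phi_0$ and small $z$, the function $D$ has exactly one zero $r_*=r_*(\phi,z)$ with $|r|\le1$.
This zero is simple, close to $\rho$, analytic in $(\phi,z)$, and even in~$\phi$.
To first order in $z$, $\phi^2$ and $r_*-\rho$, the equation $D=0$ reads
\[
1-\tfrac12\rho^2\phi^2\;=\;1-\tfrac12z+\sqrt2\,\big(r_*-\rho-\tfrac12\rho\phi^2\big).
\]
Therefore
\begin{equation}\label{eqRoot}
2\log(r_*/\rho)\;=\;\theta z/\rho^2+(1-\theta)\phi^2+O\big(|z|^2+\phi^4\big).
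\end{equation}
The function $\log D-\log(1-r/r_*)$ is analytic and uniformly bounded on $|r|\le1$, and $\cosh$ is entire.
So, uniformly in this range,
\begin{equation}\label{eqCoeff}
-[r^{2k}]\Big(\cosh(r\cos\phi)\,\log D\Big)\;=\;\frac{\cosh(r_*\cos\phi)+O(1/k)}{2k}\;r_*^{-2k}.
\end{equation}
If $\phi_0$ and $\delta$ are small enough, then~\eqref{eqRoot} gives
\[
|r_*/\rho|^{-2k}\;\le\;\exp\big(ck|z|-\tfrac12(1-\theta)k\phi^2\big).
\]

With $\phi_0$ fixed, compactness allows us to reduce $\delta$ so that, for $|\phi|\ge\phi_0$ and $|z|\le\delta$, the function $D$ has no zero in some fixed disc of radius greater than $\rho$.
These angles contribute exponentially less than $\rho^{-2k}$.
Integrating~\eqref{eqCoeff} now gives the upper bound.
For the limit, substitute $\phi=s/\sqrt k$.
By dominated convergence,
\[
k^{3/2}\rho^{2k}\,G_k(z_k)\;\longrightarrow\;\frac{\sqrt2}{2\pi}\,e^{-\theta w/\rho^2}\int_{-\infty}^\infty e^{-(1-\theta)s^2}ds ,
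\]
which is the stated value.
\end{proof}

Brightwell and Keller~\cite{BK} pass between labelled, unlabelled and twin-free interval orders by substitutions like those in Proposition~\ref{propSubst}.
As in their work, only the constant factor is affected.

\begin{thm}\label{thmGriddedAsympt}
Let $\Lambda_n=2C\,n^{-3/2}\rho^{-2n}\,n!$. Then
\[
|\CA_n^\#|\sim n!\,\Lambda_n,\qquad M_n\sim e^{\rho^2/2}\Lambda_n,\qquad M_n^*\sim e^{-\rho^2/2}\Lambda_n .
\]
\end{thm}
\begin{proof}
Let $\psi(x)=x+\beta x^2+\cdots$ be analytic at $0$.
By Proposition~\ref{propSubst}, it is enough to show that $[x^n]Z(\psi(x))\sim e^{\beta\rho^2}\Lambda_n$.
Below, $c$ denotes a constant that may change from line to line.

Let $F_k(x)=(\psi(x)/x)^k\,G_k(\psi(x))$.
By~\eqref{eqPolar},
\begin{equation}\label{eqSum}
[x^n]Z(\psi(x))\;=\;O(c^n)+\sum_{j=0}^{n-1}(n-j)!\;[x^j]F_{n-j}(x).
\end{equation}
The bound in Proposition~\ref{propGk} also holds for $F_k$, with different constants $\delta$ and $c$.
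With $\gamma=\beta-\theta/\rho^2$, the limit becomes $k^{3/2}\rho^{2k}F_k(w/k)\to2Ce^{\theta}e^{\gamma w}$.
So Cauchy's formula on $|w|=1$ gives, for fixed $j$,
\[
k^{3/2-j}\rho^{2k}\,[x^j]F_k(x)\;\longrightarrow\;2Ce^\theta\,\gamma^j/j! .
\]
Thus the $j$th term of~\eqref{eqSum}, divided by $\Lambda_n$, tends to $e^\theta(\gamma\rho^2)^j/j!$.

For $1\le j<n$, apply Cauchy's estimate on $|x|=\delta j/n$, and use $(n-j)!/n!\le(e/n)^j$ and $n/(n-j)\le j+1$.
The same quotient then has modulus at most
\[
c\,(j+1)^{3/2}\,\rho^{2j}\,e^{c\delta j}\Big(\frac e{\delta j}\Big)^{j},
\]
which is summable over $j$.
By dominated convergence, $[x^n]Z(\psi(x))/\Lambda_n\to e^{\theta+\gamma\rho^2}=e^{\beta\rho^2}$.
\end{proof}

\section{Constrained gridded graphs}\label{sectConstrained}

It remains to find how many griddings a typical graph has.

\subsection{Counting griddings}\label{sectTwo}

An \emph{interval} of a model is a set of cyclically consecutive letters.
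A set of letters is \emph{closed} if it contains the partner of each of its members, and its \emph{size} is then its number of arcs.
A \emph{band} is a pair of disjoint non-empty intervals whose union is closed, such that the first and last letters of each interval have their partners in the other.
The size of a band is the size of this union.

A gridded graph with $n$ vertices is \emph{constrained} if
\begin{itemize}
\item[(a)] no closed interval has size $k$ with $2\le k\le n-2$,
\item[(b)] no band has size $k$ with $3\le k\le n-5$,
\item[(c)] for each arc $a$, at least five arcs (possibly including $a$) are not short and do not cross $a$, and
\item[(d)] its unlabelled form is not symmetric.
\end{itemize}
The mirror image of a constrained gridded graph is also constrained.
By (N2), a closed interval of size $1$ consists of a short arc.

The first part of the next proof is Gallai's forcing argument~\cite{Gallai}, which is also the starting point of the analyses in~\cite{Hsu,Krawczyk}.

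\begin{prop}\label{propTwo}
If a labelled graph with $n\ge18$ vertices has a constrained gridding, then its only griddings are this one and its mirror image.
These are distinct, even without their labels.
\end{prop}
\begin{proof}
The last assertion follows from (d).
Let $W$ be the expansion of the constrained gridding, and let $W'$ be the expansion of any gridding of the same graph.
By Proposition~\ref{propPairs}, the same pairs of arcs cross in $W$ and in $W'$.
Let $\Gamma$ be the graph whose edges are these pairs.
The four letters of a non-crossing pair have the same cyclic order in both models.
A crossing pair has two possible cyclic orders.
Colour an edge of $\Gamma$ red if the models agree on it, and blue otherwise.
We first show that only one colour occurs.

Suppose that $v$ and $w$ both cross $u$, but do not cross each other.
Each contains just one letter of $u$.
They contain the same one if they are nested, and different ones if they are disjoint or cover the circle.
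So $uv$ and $uw$ have the same colour.
We say that these two edges \emph{force} each other.

Let $X$ be a set of at least two arcs that is connected in $\Gamma$.
Its letters cut $W$ into $2|X|$ \emph{gaps}.
If an arc outside $X$ crosses no member of $X$, then by connectivity all the letters of $X$ lie on one side of it, so its own letters lie in a single gap.
In particular, if $X$ is a component of $\Gamma$, then every gap is closed, and by (a) all the other arcs are short.
So the edges of $\Gamma$ lie in one component.

Suppose now that both colours occur.
Then two edges of different colours share a vertex.
They do not force each other, so they lie in a triangle.
Hence there is a triangle $abc$ in which $ab$ and $ac$ have one colour, say red, and $bc$ has the other.
Let $\mathcal E$ be the set of edges that can be reached from $bc$ by repeated forcing, and let $X$ be the set of their ends.
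All the edges in $\mathcal E$ are blue, and $X$ is connected.

We claim that $a$ is joined in red to every member of $X$.
Suppose this holds for both ends of $uv\in\mathcal E$, and that $uv$ forces $uw$.
Then $w\ne a$, since $a$ crosses $v$.
As $ua$ and $uw$ have different colours, $a$ crosses $w$.
So $av$ forces $aw$, which is therefore red.
This proves the claim, and in particular $a\notin X$.

Also, an arc $w\notin X$ crosses either all of $X$ or none of it.
Otherwise there would be an edge $uv\in\mathcal E$ such that $w$ crosses $u$ but not $v$, and then $uw\in\mathcal E$.

Call a gap of $X$ \emph{open} if it contains a letter of an arc that crosses all of $X$.
Such an arc has $|X|$ letters of $X$ on each side, so it joins opposite gaps.
Thus there are $2j\ge2$ open gaps, in opposite pairs, and the union of each pair is closed.
Every other gap is closed, so by (a) it is empty or consists of a short arc.

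Removing the open gaps leaves intervals $I_1,\ldots,I_{2j}$, in cyclic order, each beginning and ending with a letter of $X$.
Every arc of $X$ separates every opposite pair of open gaps, so it joins some $I_i$ to $I_{i+j}$.
Hence $(I_i,I_{i+j})$ is a band, each of whose arcs is short or crosses~$a$.
By (c) its size is at most $n-5$, so by (b) its size is at most $2$.

If $j=1$, then $X=\{b,c\}$, and the letters of $b$ and $c$ are consecutive at both ends.
As the arcs cross, the same one comes first each time.
By (N1), both of its letters are $L$'s, which is absurd.
If $j\ge2$, then some opposite pair of open gaps has size at most $n/2$.
Together with the two neighbouring bands, it forms a band of size at least $3$ and at most $n/2+4\le n-5$, contrary to~(b).

So only one colour occurs.
Replacing $W'$ by its mirror image if necessary, we may assume that the two models agree on every pair of arcs.
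For each letter, the set of arcs covering the point just before it is then the same in both models, and likewise for the point just after it.

Suppose that a letter $e$ is followed by $f$ in $W'$, but not in $W$.
The same arcs cover the point just after $e$ and the point just before $f$.
So, in $W$, the letters strictly between $e$ and $f$ form a non-empty closed interval, as do the remaining letters from $f$ to $e$.
By (a), one of these intervals is a short arc $L_vR_v$.
It is not the second, since then $ef=R_vL_v$ would violate (N2) in~$W'$.
So $W$ contains $e\,L_vR_v\,f$.
But now $R_v$ also has different successors in the two models, so it too is followed in $W$ by a short arc.
This gives a closed interval of size $2$, contrary to~(a).
Hence $W=W'$.
\end{proof}

\subsection{Typical gridded graphs}\label{sectGeneric}

To show that closed intervals and bands are rare, we cut a model into two smaller ones.
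Bassino, Bouvel, F\'eray, Gerin and Pierrot~\cite{BBFGP} use indecomposability in a related way for circle graphs.
Normalised models form an exponentially small fraction of all models, so we must take care that the pieces are still normalised.

Call an arc $a$ \emph{special} if it is short, or if there is an arc $b$ such that the model contains both $R_aL_b$ and $R_bL_a$ as consecutive pairs.
Let $s_n$ be the total number of special arcs in all the unlabelled normalised models with $n$ arcs.

\begin{prop}\label{propSpecial}
We have $s_n=o(nM_n)$.
\end{prop}
\begin{proof}
Fix $\varepsilon>0$, and let $h=\lceil\varepsilon n\rceil$.
The pairs $\{a,b\}$ in the definition are disjoint from each other.
So a model with at least $3h$ special arcs has $h$ short arcs or $h$ such pairs.
Delete $h$ short arcs, or one arc from each of $h$ pairs.
There are at most $(4n)^{n-h}$ possibilities for the resulting unlabelled model, normalised or not.
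The original can be recovered from the positions of the deleted short arcs, or from the set of surviving members of the pairs.
So at most $2\cdot4^n(4n)^{n-h}$ models have $3h$ or more special arcs.
By Theorem~\ref{thmGriddedAsympt}, this is $o(M_n)$.
\end{proof}

\begin{prop}\label{propGeneric}
Almost all gridded graphs, labelled or unlabelled, are constrained.
\end{prop}
\begin{proof}
By Theorem~\ref{thmGriddedAsympt}, we have $n!\,M_n=O(|\CA_n^\#|)$.
So it is enough to show that each condition fails for $o(M_n)$ unlabelled gridded graphs.
For (d), this follows from Proposition~\ref{propSubst}.
For the others, we use the following consequence of Theorem~\ref{thmGriddedAsympt}.
If $k+l=n$ with $k,l\ge1$, and $d\in\{1,2\}$, then uniformly in $k$,
\begin{equation}\label{eqProduct}
M_{k+d}\,M_{l+d}\;=\;O\Big((kl)^d\,M_n\Big/\binom nk\Big).
\end{equation}

\emph{Condition} (a).
The complement of a closed interval is closed, so we may suppose that there is a closed interval of size $k$ with $2\le k\le n/2$.
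Replacing either the interval or its complement by a short arc gives a normalised model, since a short arc crosses nothing.
These two models, with the new arcs marked, determine the original.
So the number of failures is at most
\[
\sum_{2\le k\le n/2}s_{l+1}\,(k+1)\,M_{k+1}.
\]
The term $k=2$ is $o(nM_{n-1})=o(M_n)$, by Proposition~\ref{propSpecial}.
By~\eqref{eqProduct}, the others total
\[
O\Big(M_n\sum_{3\le k\le n/2}k^2l^2\Big/\binom nk\Big)\;=\;O(M_n/n).
\]

\emph{Condition} (b).
Write the model as $I\,I'J\,J'$, where $(I,J)$ is a band of size $k$.
Using four new arcs, form the models
\[
I\;L_cR_c\;J\;L_dR_d
\qquad\text{and}\qquad
R_aL_b\;I'\;R_bL_a\;J' .
\]
The first is normalised, since $c$ and $d$ are short.
The second satisfies (N2), and $a$ and $b$ do not cross.
If an old arc crosses $a$ or $b$, then it joins $I'$ to $J'$.
In the original model, it therefore crosses the arcs of the first and last letters of $I$ and of $J$.
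So, by (N1), a letter of such an arc that comes last in $I'$ or $J'$ is an $L$, and one that comes first is an $R$.
Hence the second model is also normalised.

The arc $a$ is special, and the two models, with $a$, $c$ and $d$ marked, determine the original.
So the number of failures is at most
\[
\sum_{3\le k\le n-5}s_{l+2}\,(k+2)^2\,M_{k+2}.
\]
The term $k=3$ is $o(M_n)$, by Proposition~\ref{propSpecial}.
By~\eqref{eqProduct}, the others total
\[
O\Big(M_n\sum_{4\le k\le n-5}k^4l^3\Big/\binom nk\Big)\;=\;O(M_n/n).
\]

\emph{Condition} (c).
An unlabelled gridded graph with $m$ dividers is a multiset of $n$ arcs, chosen from fewer than $m^2$.
So at most $n(2e\sqrt n)^n=o(M_n)$ of them have $m<n^{3/4}$, and we may suppose that $m\ge n^{3/4}$.

Suppose that, apart from a set $F$ of at most four arcs, every arc is short or crosses $a$.
The two dividers used by $a$ split the others into two sides.
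Take the larger side, and discard any dividers used by $F$.
This leaves dividers $x_1,\ldots,x_h$, in clockwise order along that side, with $h\ge m/2-9$.
An arc that uses $x_i$ consists of one cell, or uses a divider on the other side.
So no arc ending at $x_i$ contains a cell between $x_i$ and $x_h$, and no arc starting at $x_i$ contains a cell between $x_1$ and~$x_i$.

We may therefore add any twelve of the arcs $(x_i,x_j)$ with $j\ge i+2$, and (G1) and (G2) still hold.
This can be done in $\Omega(n^{18})$ ways.
If $a$ and $F$ are marked in the result, then the added arcs can be recognised: they are the arcs outside $F$ that have at least two cells and do not cross~$a$.
There are $O(n^5M_{n+12})=O(n^{17}M_n)$ marked results.
So there are $O(M_n/n)$ failures of this kind.
\end{proof}

\subsection{The number of circular-arc graphs}\label{sectMain}

We can now put the steps together.

\begin{thm}\label{thmMain}
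With $\rho=\log(1+\sqrt2)$ and $C$ as in~\eqref{eqConstants}, the numbers of labelled and unlabelled circular-arc graphs with $n$ vertices satisfy
\[
|\CA_n| \;\sim\; C\,n^{-3/2}\rho^{-2n}\,n!^2
\qquad\text{and}\qquad
|\uCA_n| \;\sim\; C e^{\rho^2/2}\,n^{-3/2}\rho^{-2n}\,n! .
\]
In both cases, almost all of the graphs have exactly two griddings, which are constrained and are mirror images of each other.
\end{thm}
\begin{proof}
By Proposition~\ref{propTwo}, the constrained gridded graphs fall into pairs, each pair comprising all the griddings of one graph.
This holds for unlabelled graphs too, since isomorphic graphs can be labelled so as to be equal.
By Proposition~\ref{propGeneric}, these pairs account for $(\frac12+o(1))|\CA_n^\#|$ labelled graphs, and $(\frac12+o(1))M_n$ unlabelled graphs.

By Propositions~\ref{propExists} and~\ref{propExpansion}, any other circular-arc graph has an unconstrained gridding or a universal vertex.
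There are $o(M_n)$ unlabelled graphs of the first kind.
Deleting all the universal vertices from one of the second kind leaves a smaller circular-arc graph, possibly with no vertices, in which no vertex is universal.
So there are at most $1+\sum_{k<n}M_k=O(M_n/n)$ of these.
The labelled counts are at most $n!$ times as large, and so are also negligible.
The result follows from Theorem~\ref{thmGriddedAsympt}.
\end{proof}

Numerically, $\rho^{-2}\approx1.28730$ and $Ce^{\rho^2/2}\approx0.25696$.

\subsection{Automorphisms and recurrences}\label{sectTwins}

The precision of Theorem~\ref{thmMain} allows us to calculate limiting probabilities.
Our first application follows the treatment of interval orders in~\cite{BK}.

\begin{thm}\label{thmAut}
Choose a circular-arc graph with $n$ vertices uniformly at random.
Let $\lambda=\rho^2$ if the graph is unlabelled, and $\lambda=\rho^2/2$ if it is labelled.
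Then, for each $j\ge0$, the probability that its automorphism group is isomorphic to $(\mathbb Z/2\mathbb Z)^j$ tends to $e^{-\lambda}\lambda^j/j!$.
\end{thm}
\begin{proof}
By Theorem~\ref{thmMain} and Proposition~\ref{propGeneric}, we may instead choose a gridded graph uniformly at random, and assume that it is constrained.
Relabelling by an automorphism gives another gridding of the same graph.
By Proposition~\ref{propTwo} and condition~(d), the automorphisms are therefore exactly the permutations that leave the arc of each vertex unchanged.

Consider the unlabelled gridded graphs in which $j$ arcs occur twice and the others occur once.
Neglecting the symmetric ones, Theorem~\ref{thmGriddedAsympt} shows that their number is asymptotic to
\[
\binom{n-j}{j}M^*_{n-j}\;\sim\;\frac{\rho^{2j}}{j!}\,e^{-\rho^2/2}\Lambda_n ,
\]
and each has $n!/2^j$ labellings.
Dividing by $M_n$ or by $|\CA_n^\#|$, as appropriate, gives the stated limits.
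Since these sum to $1$, all other multiplicities are negligible.
\end{proof}

So about $46.0\%$ of large unlabelled circular-arc graphs, and $67.8\%$ of labelled ones, have no non-trivial automorphism.

A sequence is \emph{P-recursive} if it satisfies a non-trivial linear recurrence with polynomial coefficients.

\begin{prop}
Neither $|\CA_n|$ nor $|\uCA_n|$ is P-recursive.
\end{prop}
\begin{proof}
Let $a_n$ be one of these sequences.
By Theorem~\ref{thmMain}, $a_{n+i}/a_n\sim n^{di}\rho^{-2i}$ for fixed $i$, where $d=2$ or $d=1$ respectively.
Suppose that $\sum_ip_i(n)\,a_{n+i}=0$, where the polynomials $p_i$ are not all zero.
Since the $a_n$ are integers, we may take the $p_i$ to have rational coefficients.
Divide by $n^\Delta a_n$, where $\Delta=\max_i(\deg p_i+di)$, and let $n\to\infty$.
This shows that $\rho^{-2}$ is algebraic.
But $\log(1+\sqrt2)$ is transcendental, by the Hermite--Lindemann theorem.
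\end{proof}

\subsection{Beyond the leading term}

Theorem~\ref{thmGF} counts gridded graphs exactly, but our count of the graphs themselves is only asymptotic.
An exact count, like Hanlon's for interval graphs, would have to combine Krawczyk's description of the normalised models with a generating function that also records closed intervals and bands.
We have not found a way to record these in Proposition~\ref{propMatchings}.
It would also be of interest to know whether spacers can be used for subclasses, such as the Helly circular-arc graphs, whose definition cannot obviously be checked one divider at a time.

\end{document}
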